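\documentclass[12pt,a4paper]{amsproc}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{quest}{Question}[section]
\newtheorem{prob}[quest]{Problem}
\newtheorem{defin}[quest]{Definition}
\newtheorem{thm}[quest]{Theorem}
\newtheorem{prop}[quest]{Proposition}
\newtheorem{cor}[quest]{Corollary}
\newtheorem{lemma}[quest]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\In}{{\rm In}}
\newcommand{\eps}{\varepsilon}

\title[No largest proper operator ideal]{An elementary proof that there is
no largest proper operator ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferenczi solved a problem of Pietsch by showing that there is no largest
proper operator ideal, real or complex. His proof combines the shift space of
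Gowers and Maurey with $K$-theory and, for real scalars, with a theory of
complexification of ideals. We give a short proof which uses none of these
tools and treats both fields at once. We construct a $C(K)$-space containing a
function $h$ such that the multiplications by $h$ and by $1-h$ each generate a
proper operator ideal. The construction is carried out in full, using only
Rosenthal's lemma and the classical description of weakly compact operators on
$C(K)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All Banach spaces are over a fixed field $\K$, either $\R$ or $\C$. Operators
are bounded and linear, $L(Y,Z)$ is the space of operators from $Y$ to $Z$, and
$I_Z$ is the identity of $Z$. An {\em operator ideal} $U$ assigns to each pair
of Banach spaces a linear subspace $U(Y,Z)$ of $L(Y,Z)$ containing the finite
rank operators, in a way which is stable under composition with arbitrary
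operators on either side. It is {\em proper} if $I_Z\in U$ forces $Z$ to be
finite dimensional. The compact operators and the strictly singular operators
form proper ideals. So does the class $\In$ of {\em inessential} operators,
those $T\in L(Y,Z)$ for which $I_Y-VT$ is Fredholm for all $V\in L(Z,Y)$.

\begin{prob}[Pietsch, \cite{P} 2.3.6]
Is there a proper operator ideal which contains all the others?
\end{prob}

Pietsch expected $\In$ to be such an ideal. The first step in the opposite
direction was taken by Aiena and Gonz\'alez \cite{AG}, who used the shift space
$X_S$ of Gowers and Maurey \cite{GM} to show that the improjective operators do
not form an ideal. Building on their example, Ferenczi \cite{F} solved the
problem.

\begin{thm}[Ferenczi]\label{main}
Let $\K=\R$ or $\C$. There are two proper operator ideals whose sum is not
proper. In particular there is no largest proper operator ideal.
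\end{thm}

The proof in \cite{F} (we describe the 2020 preprint, which is the version we
have consulted) has three layers. It starts from the construction of $X_S$ and
the description of its operators in \cite{GM}. It then classifies the
complemented subspaces of the powers of $X_S$ through the $K$-theory of the
Wiener algebra, and shows that none of infinite dimension embeds into a power
of an infinite codimensional subspace. Finally it passes to real scalars by
complexification.

Our aim is to do without all three. We keep the final step of \cite{F}, which
is to write an identity as a sum of two operators taken from proper ideals. To
see that our ideals are proper we use a simple principle: on a connected set, a
continuous family of idempotent matrices which vanishes at one point vanishes
everywhere. For a reader who accepts the main theorem of \cite{GM}, this
principle already gives Theorem \ref{main} in one paragraph, see Section
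\ref{shift}. But it asks so little of the space that $X_S$ can be replaced by a
space defined in half a page. This is the algebra of continuous functions on
the \v Cech--Stone remainder of $\N\times[0,1]$ which agree on certain pairs of
points, chosen by recursion. No axiom beyond ZFC is needed.

The method of construction comes from the theory of $C(K)$-spaces with few
operators. Adding sums of disjoint sequences along an almost disjoint family,
while keeping certain sets unseparated, goes back to Haydon \cite{H}, and was
turned into a way of controlling all operators by Koszmider \cite{K} and
Plebanek \cite{Pl}. The closest construction to ours is that of Avil\'es and
Koszmider \cite{AK} inside $\ell_\infty/c_0$. Our Proposition \ref{space} and
Lemmas \ref{centripetal} and \ref{multiplication} are modelled on their
arguments, although no result of these papers is used. Two changes make the
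proof short. First, each requirement of non-separation is recorded as a single
pair of points, which makes it easy to preserve. Second, the connectedness we
need is present in the ambient space from the start. Preserving connectedness
along the recursion is a main difficulty in the construction of indecomposable
$C(K)$-spaces, see \cite{BF}, and here the issue does not arise.

\subsection{Background and definitions}

An operator is {\em strictly singular} if it is not an isomorphism on any
infinite dimensional subspace. These operators form an ideal, and a strictly
singular projection has finite rank. A sequence of functions $(f_n)$ is
{\em disjoint} if $f_mf_n=0$ for $m\neq n$. A family of infinite subsets of
$\N=\{1,2,\dots\}$ is {\em almost disjoint} if any two of its members have
finite intersection. Every infinite subset of $\N$ carries such a family of
cardinality $\cc=2^{\aleph_0}$.

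We shall quote two textbook results.

\begin{itemize}
\item[(R)] {\em Rosenthal's lemma} (\cite{DU} Lemma I.4.1). If $(\lambda_n)$ is
a uniformly bounded sequence of positive finitely additive measures defined on
all subsets of $\N$, and $\eps>0$, then there is an infinite $N\subset\N$ such
that $\lambda_n(N\setminus\{n\})<\eps$ for all $n\in N$.
\item[(W)] {\em Weakly compact operators on $C(K)$} (Grothendieck,
Pe\l czy\'nski; see \cite{DU} VI.2, in particular Corollary 17). Let $K$ be a
compact Hausdorff space. If $T$ is an operator on $C(K)$ and $\|Tf_n\|\to0$ for
every bounded disjoint sequence $(f_n)$, then $T$ is weakly compact, and hence
strictly singular.
\end{itemize}

\section{A solution to the problem of Pietsch}

For $H\in L(X)$ we write $H^{(k)}$ for the operator
$(x_1,\dots,x_k)\mapsto(Hx_1,\dots,Hx_k)$ on $X^k$.

\begin{defin}
For a non-zero $H\in L(X)$, let $U_H$ be the operator ideal generated by $H$.
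Thus $U_H(Y,Z)$ consists of the operators $VH^{(k)}W$, where $k\in\N$,
$W\in L(Y,X^k)$ and $V\in L(X^k,Z)$.
\end{defin}

\begin{lemma}\label{criterion}
Assume that for all $k\in\N$, every projection of the form $RH^{(k)}$, with
$R\in L(X^k)$, has finite rank. Then $U_H$ is proper.
\end{lemma}

\begin{proof}
If $I_Z=VH^{(k)}W$, then $W$ is injective and $P=WVH^{(k)}$ satisfies $P^2=P$
and $PW=W$. So $\dim Z\leq{\rm rank}\,P<\infty$.
\end{proof}

The next proposition will be proved in Section \ref{construction}.

\begin{prop}\label{mainprop}
There are an infinite dimensional Banach space $X$ and non-zero operators
$H_0,H_1$ on $X$, with $H_0+H_1=I_X$, which both satisfy the hypothesis of
Lemma \ref{criterion}.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
The ideals $U_{H_0}$ and $U_{H_1}$ are proper, and any ideal containing both of
them contains $H_0+H_1=I_X$.
\end{proof}

We also recover Ferenczi's result on inessential operators.

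\begin{cor}
The ideal $\In$ is not maximal among proper ideals.
\end{cor}

\begin{proof}
If $I_Z=S+T$ with $S\in\In$ and $T\in U_{H_i}$, then $T$ is Fredholm, hence
invertible modulo finite rank operators, and so $I_Z\in U_{H_i}$. Therefore
$\In+U_{H_0}$ and $\In+U_{H_1}$ are proper. Since $I_X\notin\In+U_{H_1}$, the
operator $H_0$ is not inessential, so $\In+U_{H_0}$ is strictly larger than
$\In$.
\end{proof}

\section{The proof of Proposition \ref{mainprop}}\label{construction}

\subsection{The ambient algebra}

Let $M=\N\times[0,1]$, the union of the segments $M_j=\{j\}\times[0,1]$, and
let $\Omega=\beta M\setminus M$. This is a compact space and
$C(\Omega)=C_b(M)/C_0(M)$. The class $[v]\in C(\Omega)$ of a bounded continuous
function $v$ on $M$ has norm $\limsup_j\max_{M_j}|v|$. Let $h$ be the class of
$(j,t)\mapsto t$, and for $A\subset\N$ let $\chi_A$ be the class of the
indicator function of $A\times[0,1]$. Then $\chi_A\chi_B=0$ when $A\cap B$ is
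finite, and we have:

\begin{itemize}
\item[(a)] For each $g\in C(\Omega)$ there is an infinite $N\subset\N$ such
that $\|\chi_Ag\|=\|g\|$ for all infinite $A\subset N$.
\item[(b)] Each non-empty clopen subset of $\Omega$ contains a zero of $h$ and
a zero of $1-h$.
\end{itemize}

For (a), choose $N$ along which the upper limit giving $\|g\|$ is a limit. For
(b), write the indicator function of the set as $[v]$, with $v$ real. Since
$v^2-v\in C_0(M)$, for large $j$ the function $v$ omits the value $1/2$ on the
connected set $M_j$. Hence $[v]=\chi_A$, where
$A=\{j: v>1/2\text{ on }M_j\}$, and $A$ is infinite. Accumulation points of
$A\times\{0\}$ and of $A\times\{1\}$ are the required zeros.

Since $C_b(M)$ has cardinality $\cc$, we may fix a set $D\subset\Omega$ of
cardinality at most $\cc$ which meets every non-empty set of the form
$f^{-1}(0)$, $f\in C(\Omega)$.

\begin{defin}
A {\em system} is a bounded disjoint sequence $u=(u_n)$ in $C_b(M)$ such that
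$u_n$ vanishes on $M_j$ for $j<n$. For $A\subset\N$ we put
$$u_A=\Big[\sum_{n\in A}u_n\Big]\in C(\Omega).$$
\end{defin}

The sum is bounded, and has finitely many non-zero terms on each segment, so
$u_A$ is well defined. The map $A\mapsto u_A$ is finitely additive, and
$u_Au_B=u_{A\cap B}^2$ and $|u_A|\leq|u_\N|$. A subsequence of a system is a
system.

\begin{lemma}\label{systems}
\leavevmode
\begin{enumerate}
\item Each bounded disjoint sequence $(f_n)$ in $C(\Omega)$ is equal to
$([u_n])$ for some system $u$.
\item Let $u$ be a system, $x\in\Omega$, and $\mathcal A$ an almost disjoint
family. Then $u_A(x)=\sum_{n\in A}[u_n](x)$ for all $A\in\mathcal A$, with at
most one exception.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a bounded sequence $(v_n)$ in $C_b(M)$ with $[v_n]=f_n$. For $m\neq n$
the function $\min(|v_m|,|v_n|)$ is in $C_0(M)$. Replacing each $v_n$ by $0$ on
finitely many segments, we may assume that $v_n$ vanishes on $M_j$ for $j<n$,
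and that $\min(|v_m|,|v_n|)\leq1/n$ for $m<n$. Let
$$u_n=\Big(|v_n|-\sup_{m\neq n}|v_m|\Big)^+\,\frac{v_n}{|v_n|},$$
with $u_n=0$ where $v_n=0$. The supremum involves finitely many non-zero terms
on each segment, so $u_n$ is continuous. Where $u_n\neq0$ we have
$|v_n|>|v_m|$ for all $m\neq n$, so the $u_n$ are disjoint and form a system.
Finally $|v_n-u_n|=\sup_{m\neq n}\min(|v_m|,|v_n|)$ belongs to $C_0(M)$, since
the terms of this supremum belong to $C_0(M)$ and their norms tend to $0$.

(2) If $[u_n](x)\neq0$ for some $n$, then $u_B(x)=0$ whenever $n\notin B$, and
the formula holds for every $A$. Otherwise $u_F(x)=0$ for all finite $F$. Then
$u_A(x)u_B(x)=u_{A\cap B}(x)^2=0$ for distinct $A,B\in\mathcal A$, so $u_A(x)$
is non-zero for at most one $A\in\mathcal A$.
\end{proof}

\subsection{The space $X$}

A {\em test} is a pair $(u,(x_n))$, where $u$ is a system and $(x_n)$ is a
sequence in $D$ such that $u_\N(x_n)=0$ for all $n$. There are at most $\cc$
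tests.

\begin{prop}\label{space}
There is a closed unital self-adjoint subalgebra $X$ of $C(\Omega)$, containing
$h$, with the following property. For every test $(u,(x_n))$ such that
$[u_n]\in X$ for all $n$, there is an infinite $A\subset\N$ such that
$u_A\in X$ and
\begin{equation}\label{nonsep}
\inf_{n\in A}|g(x_n)|\leq\sup_{n\notin A}|g(x_n)|\qquad\text{for all }g\in X.
\end{equation}
\end{prop}

\begin{proof}
List the tests in a sequence of length $\cc$, and fix an almost disjoint family
$\mathcal A$ of cardinality $\cc$. By recursion on $\alpha<\cc$ we choose
$g_\alpha\in C(\Omega)$ and $p_\alpha,q_\alpha\in\Omega$ so that $h$ and all the
functions $g_\alpha$ belong to
$$X=\{f\in C(\Omega): f(p_\beta)=f(q_\beta)\text{ for all }\beta<\cc\},$$
which is clearly a closed unital self-adjoint subalgebra.

Let $(u,(x_n))$ be the test with index $\alpha$. If
$[u_n](p_\beta)\neq[u_n](q_\beta)$ for some $n$ and some $\beta<\alpha$, take
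$g_\alpha=0$ and any $p_\alpha=q_\alpha$. Otherwise consider the continuous map
$\Phi=(h,(g_\beta)_{\beta<\alpha})$ from $\Omega$ to $\K\times\K^\alpha$. We
claim that some $A\in\mathcal A$ satisfies:
\begin{itemize}
\item[(i)] $u_A(p_\beta)=u_A(q_\beta)$ for all $\beta<\alpha$;
\item[(ii)] there are $p\in\overline{\{x_n:n\in A\}}$ and
$q\in\overline{\{x_n:n\notin A\}}$ with $\Phi(p)=\Phi(q)$.
\end{itemize}
By Lemma \ref{systems}(2), each $\beta<\alpha$ excludes at most two sets in
(i). If (ii) fails, the images of the two closures under $\Phi$ are disjoint
compact sets, so $A=\{n:\Phi(x_n)\in G\}$ for some finite union $G$ of basic
open sets. As $\K\times\K^\alpha$ has a base of cardinality at most
$|\alpha|+\aleph_0$, this happens for at most $|\alpha|+\aleph_0$ sets $A$.
Altogether fewer than $\cc$ sets are excluded, which proves the claim. We put
$g_\alpha=u_A$, $p_\alpha=p$ and $q_\alpha=q$.

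The function $g_\alpha$ agrees on the earlier pairs by (i). The function $h$
and the earlier functions agree on the new pair by (ii). And $g_\alpha$
vanishes at every $x_n$, hence at both $p_\alpha$ and $q_\alpha$. So $h$ and
all the $g_\alpha$ are in $X$.

If the test with index $\alpha$ has all its $[u_n]$ in $X$, then the second
case occurred at step $\alpha$. So $u_A=g_\alpha\in X$, and \eqref{nonsep}
follows from $g(p_\alpha)=g(q_\alpha)$.
\end{proof}

From now on $X$ is this algebra. By the Stone--Weierstrass theorem it is the
algebra $C(K)$ of a compact quotient $K$ of $\Omega$, so (W) applies to it. We
continue to view its elements as functions on $\Omega$. It is infinite
dimensional, because $h$ has range $[0,1]$ and so the powers of $h$ are
linearly independent.

\subsection{Operators on $X$}

In the terminology of Schlackow \cite{S}, the next lemma says that all
operators on $X$ are centripetal.

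\begin{lemma}\label{centripetal}
Let $T\in L(X)$, let $(f_n)$ be a bounded disjoint sequence in $X$, and let
$x_n\in\Omega$ satisfy $f_n(x_n)=0$. Then $(Tf_n)(x_n)\to0$.
\end{lemma}

\begin{proof}
Otherwise, passing to a subsequence, $|(Tf_n)(x_n)|\geq3\eps>0$ for all $n$. We
may assume that $x_n\in D$, since $D$ contains a zero of
$|f_n|+|Tf_n-(Tf_n)(x_n)|$. By Lemma \ref{systems}(1), $f_n=[u_n]$ for a system
$u$. Extend $f\mapsto(Tf)(x_n)$ to a functional $\varphi_n$ on $C(\Omega)$ of
norm at most $\|T\|$, and for $A\subset\N$ put
$$\mu_n(A)=\varphi_n(u_A),\qquad
\nu_n(A)=\begin{cases}\eps&\text{if }u_A(x_n)\neq0,\\
0&\text{if }u_A(x_n)=0.\end{cases}$$
Since disjoint sets give disjoint functions $u_A$, both are finitely additive,
and the total variation of $\mu_n$ is at most $\|T\|\sup_m\|u_m\|$. Applying
(R) to $|\mu_n|+\nu_n$ and passing to a further subsequence, we may assume that
$$|\mu_n|(\N\setminus\{n\})<\eps\quad\text{and}\quad
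\nu_n(\N\setminus\{n\})=0\qquad\text{for all }n.$$
The second condition and $f_n(x_n)=0$ give $u_\N(x_n)=0$, so $(u,(x_n))$ is a
test. Let $A$ be given by Proposition \ref{space}, and let $g=Tu_A\in X$. Then
$g(x_n)=\mu_n(A)$, while $|\mu_n(\{n\})|\geq3\eps$. Therefore
$|g(x_n)|\geq2\eps$ for $n\in A$ and $|g(x_n)|\leq\eps$ for $n\notin A$, which
contradicts \eqref{nonsep}.
\end{proof}

\begin{lemma}\label{multiplication}
Let $\mathcal F\subset L(X)$ be finite. Every infinite $N\subset\N$ has an
infinite subset $A$ such that $\chi_A\in X$ and
$$Tf=(T\chi_A)\cdot f\qquad\text{for all }T\in\mathcal F\text{ and }
f\in\chi_AX.$$
\end{lemma}

\begin{proof}
We first note that every infinite set $B=\{j_1<j_2<\cdots\}$ has an infinite
subset $A$ with $\chi_A\in X$. Indeed we may assume that $\N\setminus B$ is
infinite, so that $\chi_B$ has a zero $x\in D$. The indicator functions $u_n$
of the segments $M_{j_n}$ form a system with $[u_n]=0\in X$ and $u_\N=\chi_B$,
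and we apply Proposition \ref{space} to the test $(u,(x,x,\dots))$.

Doing this inside each member of an uncountable almost disjoint family in $N$,
we obtain an uncountable almost disjoint family $\mathcal B$ of subsets of $N$
with $\chi_A\in X$ for all $A\in\mathcal B$. Put
$$\delta(A)=\sup\{|(Tf)(x)|:\ T\in\mathcal F,\ f\in\chi_AX,\ \|f\|\leq1,\
x\in\Omega,\ f(x)=0\}.$$
Functions taken from different spaces $\chi_AX$, $A\in\mathcal B$, are
disjoint. So by Lemma \ref{centripetal}, for each $\eps>0$ only finitely many
$A\in\mathcal B$ have $\delta(A)>\eps$. Hence $\delta(A)=0$ for some
$A\in\mathcal B$. For $f\in\chi_AX$ and $x\in\Omega$, the function
$f-f(x)\chi_A$ belongs to $\chi_AX$ and vanishes at $x$. Therefore
$(Tf)(x)=f(x)(T\chi_A)(x)$ for all $T\in\mathcal F$.
\end{proof}

\subsection{Projections on powers of $X$}

Let $H_0$ and $H_1$ be the operators of multiplication by $h$ and by $1-h$ on
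$X$. They are non-zero and their sum is $I_X$.

\begin{proof}[Proof of Proposition \ref{mainprop}]
Let $w$ be $h$ or $1-h$, let $H$ be the multiplication by $w$, and let
$P=RH^{(k)}$ be a projection on $X^k$. Write $R=(R_{ij})$ and $P=(P_{ij})$ as
matrices of operators on $X$. Call an infinite set $A\subset\N$ {\em good} if
it satisfies the conclusion of Lemma \ref{multiplication} for the family of all
$R_{ij}$.

{\em Step 1: if $A$ is good, then each $P_{ij}$ vanishes on $\chi_AX$.}
For $f\in\chi_AX$ we have
$$P_{ij}f=R_{ij}(wf)=p_{ij}f,\qquad\text{where }
p_{ij}=w\,\chi_A\,(R_{ij}\chi_A)\in\chi_AX.$$
So $P$ maps $(\chi_AX)^k$ into itself, and acts there as multiplication by the
continuous matrix-valued function $p=(p_{ij})$. From $P^2=P$ and $p=\chi_Ap$ we
get $p^2=p$. A non-zero idempotent matrix has operator norm at least $1$, so
the set
$$\{x\in\Omega:p(x)\neq0\}=\{x\in\Omega:\|p(x)\|\geq1\}$$
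is clopen. It contains no zero of $w$, so it is empty by (b).

{\em Step 2: each $T=P_{ij}$ is strictly singular.}
Let $(f_n)$ be a bounded disjoint sequence in $X$. By (a) and Lemma
\ref{multiplication}, there are good sets $A_n$ with
$\|\chi_{A_n}Tf_n\|=\|Tf_n\|$. Choose $x_n\in\Omega$ with $\chi_{A_n}(x_n)=1$
and $|(Tf_n)(x_n)|=\|Tf_n\|$. The functions $f'_n=(1-\chi_{A_n})f_n$ form a
bounded disjoint sequence in $X$ with $f'_n(x_n)=0$, and $Tf'_n=Tf_n$ by
Step 1. Lemma \ref{centripetal} gives
$$\|Tf_n\|=|(Tf'_n)(x_n)|\to0,$$
and (W) applies.

Thus $P$ is a strictly singular projection, and so it has finite rank.
\end{proof}

\section{Comments and problems}

\subsection{The shift space}\label{shift}

The space $X$ is not separable, whereas the space $X_S$ used in \cite{F} is
separable and reflexive. If one wants such an example and is willing to quote
\cite{GM}, then Proposition \ref{mainprop} can be checked directly on $X_S$.

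Let $S$ be the right shift on the real or complex space $X_S$. Gowers and
Maurey obtain a unital homomorphism of $\K$-algebras
$\Psi:L(X_S)\to C(\T,\C)$, with $\Psi(S)(z)=z$, whose kernel consists of
strictly singular operators (\cite{GM} Corollary 12, followed by the Fourier
transform). Put $H_0=(I-S)/2$ and $H_1=(I+S)/2$. If $P=RH_i^{(k)}$ is a
projection, then applying $\Psi$ to its entries gives a continuous family of
idempotent matrices on $\T$ which vanishes at $z=(-1)^i$. Since $\T$ is
connected, the family vanishes everywhere. So $P$ is strictly singular and has
finite rank.

The idea of applying $\Psi$ entrywise to projections on $X_S^k$ is due to
Gowers and Maurey, see the discussion following \cite{GM} Theorem 13, and the
operators $I\pm S$ are, up to compact perturbations, those used in \cite{F}.
The saving comes from working with the ideals generated by these two operators.
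For these ideals there is no need to identify the range of any projection.

\subsection{A question}

We do not know how to obtain a separable example without machinery comparable
to that of \cite{GM}.

\begin{quest}
Is there an elementary construction of an infinite dimensional separable Banach
space whose identity is a sum of two operators, each generating a proper
operator ideal?
\end{quest}

\end{document}
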